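# The error term in counting colorings of triangle-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn, Brazelton, Cao, and Kang proved that, for $q\ge(1+\varepsilon)\Delta/\log\Delta$ and large $\Delta$, a triangle-free graph with $n$ vertices, $m$ edges, and maximum degree $\Delta$ has at least $(1-1/q)^m((1-\delta)q)^n$ proper $q$-colorings, where $\delta=4e^{\Delta/q}/q$. They asked whether $\delta$ can be made asymptotically smaller. We show that $\delta=(\Delta/q)^2/q$ suffices throughout this range. At the bottom of the range, this reduces $\delta$ from $\Delta^{-\varepsilon/(1+\varepsilon)+o(1)}$ to $\Delta^{-1+o(1)}$, and the new exponent is optimal. For $q=\Omega(\Delta)$, we prove that the best possible $\delta$ has order exactly $\Delta^3/q^4$.

## 1. Introduction

### 1.1. The error term

Let $c(G,q)$ denote the number of proper $q$-colorings of a finite simple graph $G$. Johansson [Joh] showed that triangle-free graphs of maximum degree $\Delta$ can be colored with $O(\Delta/\log\Delta)$ colors, and Molloy [Mol] reduced this to $(1+o(1))\Delta/\log\Delta$. Molloy's theorem has the following counting version.

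**Theorem 1.1** (Bernshteyn–Brazelton–Cao–Kang [BBCK, Theorem 1.2]). *Fix $\varepsilon>0$, let $\Delta$ be sufficiently large, and let $q\ge(1+\varepsilon)\Delta/\log\Delta$. Every triangle-free graph $G$ with $n$ vertices, $m$ edges, and maximum degree at most $\Delta$ satisfies*
$$c(G,q)\ge\Big(1-\frac1q\Big)^m\big((1-\delta)q\big)^n\tag{1.1}$$
*with $\delta=4e^{\Delta/q}/q$.*

The main term is exact for forests and is matched by random regular graphs [BBCK, Theorem 1.3]. Problem 5.2 of [BBCK] asks for an asymptotically smaller $\delta$. Hurley and Pirot [HP1, HP2] proved counting bounds in the wider setting of list colorings of locally sparse graphs, but these do not reduce $\delta$. Related bounds for independent sets appear in [DJPR, BHK, Dav]. We know of no earlier solution to the problem. Our main result replaces the exponential dependence on $\Delta/q$ by a quadratic one.

**Theorem 1.2.** *There is an absolute constant $C\ge1$ such that, under the hypotheses of Theorem 1.1, inequality (1.1) holds with*
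$$\delta=\min\Big\{\frac{\Delta^2}{q^3},\ \frac{C\Delta^3}{q^4}\Big\}.$$

This is close to best possible.

**Theorem 1.3.** *There is an absolute constant $c_0>0$ such that, for all sufficiently large $\Delta$ and $q$, some triangle-free graph of maximum degree at most $\Delta$ violates (1.1) with $\delta=c_0\min\{\Delta,q\}^3/q^4$.*

Let $\delta^*(\Delta,q)$ be the least $\delta$ for which (1.1) holds for all triangle-free graphs of maximum degree at most $\Delta$. The two theorems give the following.

**Corollary 1.4.** *Fix $\varepsilon>0$ and let $\Delta\to\infty$. If $q=\Omega(\Delta)$, then $\delta^*(\Delta,q)=\Theta(\Delta^3/q^4)$. If $(1+\varepsilon)\Delta/\log\Delta\le q\le\Delta$, then*
$$\frac{c_0}{q}\le\delta^*(\Delta,q)\le\frac{\log^2\Delta}{q}.$$

We can also remove the additive error from [BBCK, Corollary 1.6].

**Corollary 1.5.** *For large $\Delta$, every $n$-vertex triangle-free graph of maximum degree at most $\Delta$ has at least $(\Delta/\sqrt e)^n$ proper $(\Delta+1)$-colorings.*

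*Proof.* For $q=\Delta+1$ we have $(1-\delta)q\ge\Delta$ and $(1-1/q)^{\Delta}\ge1/e$. ∎

### 1.2. Outline of the proof

For $q\ge C\Delta$, Theorem 1.2 follows from a cluster expansion (§4). The main work concerns smaller $q$.

Put $\ell=qe^{-\Delta/q}$, roughly the number of colors available at a vertex of degree $\Delta$ in a random coloring. The ratio $c(G,q)/c(G-v,q)$ is $q$ times the probability that color $1$ is absent from $N(v)$ in a random coloring of $G-v$. Estimating this probability by convexity loses a relative error of order $\Delta/(q\ell)$. On a tree, the loss is repaid by fluctuations in the number of neighbors of $v$ at which color $1$ is available. We show that almost all of it is repaid in a smallest counterexample as well.

1. We show that lists of available colors are large (§3.2). This step follows Hurley and Pirot [HP2], who combine Rosenfeld's counting method [Ros] with Molloy's coupon-collector argument; see also [BBCK, Mar].
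2. We represent one color class as a hard-core model with random fugacities (§3.3). We then differentiate a log-partition function and resample neighborhoods, in the spirit of the occupancy method [DJPR]. A parameter $\kappa$ measures the worst deficit in variance over all vertices.
3. Minimality implies concentration at every vertex, with failure probabilities proportional to $\kappa$ (§§3.4–3.5).
4. Concentration implies a lower bound on the variance (§3.6). This gives $\kappa\le q^{-1+o(1)}+o(\kappa)$, which finishes the proof (§3.7).

## 2. Probabilistic preliminaries

In §§2–3, we fix $0<\varepsilon<1$, take $C$ from Lemma 4.1, and assume that $\Delta$ is large and $(1+\varepsilon)\Delta/\log\Delta\le q\le C\Delta$. Set
$$\rho=\Delta/q,\qquad \ell=qe^{-\rho},\qquad L=\log^5q,\qquad \theta=\log^{-2}q.$$
Then $1/C\le\rho\le\log q$ and $\ell\ge q^{\varepsilon/2}$.

We write $a\lesssim b$ if, for every fixed $c>0$, we have $a\le q^cb+q^{-1/c}$ once $q$ is large in terms of $c$ and $\varepsilon$. A quantity is $O^*(b)$ if its absolute value is $\lesssim b$, and it is *negligible* if it is $O^*(0)$. All our random variables have polynomially bounded moments, so events of negligible probability may be discarded from expectations.

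Let $H$ be a triangle-free graph of maximum degree at most $\Delta$, with *activities* $\mu_x\in[0,1]$. Place independent Poisson$(\mu_x)$ numbers of particles at the vertices, and condition on no two particles being at adjacent vertices. The resulting multiset $\omega$ is a *hard-core process*. Its support follows the hard-core model with fugacities $\lambda_x=e^{\mu_x}-1$, in which an independent set $I$ has probability proportional to $\prod_{x\in I}\lambda_x$.

Let $X_x$ be the number of particles in $N(x)$, and put
$$A_x=\mathbf 1[X_x=0],\qquad m_x=\mu_xA_x,\qquad b_x=\sum_{y\sim x}m_y.$$
Since $N(x)$ is independent, the configuration outside $N(x)$ determines $m_y$ for all $y\sim x$. Given that configuration, the particles in $N(x)$ form a Poisson process with intensities $m_y$. We call the use of this fact *resampling $N(x)$*. Comparing the weights of $\omega$ and $\omega+y$ gives the Georgii–Nguyen–Zessin identity [NZ]:
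$$\mathbb E\sum_{y\in\omega}F(y,\omega-y)=\mathbb E\sum_ym_yF(y,\omega).\tag{2.1}$$

Consider $B=\sum_xc_xA_x$, where $c_x\in[0,1]$ and at most $\Delta$ coefficients are nonzero. Deleting a particle $y$ increases $B$ by $\partial_yB:=B(\omega-y)-B(\omega)$. Inserting a particle at $y$ decreases it by $\nabla_yB:=\sum_{x\sim y}c_xA_x$. The next lemma says that a concentrated $B$ rarely makes large jumps.

**Lemma 2.1** (Jumps).

(a) *Let $J=\mathbf 1[B\le L]\sum_{y\in\omega}\min\{1,\partial_yB\}$. For every event $\mathcal A$, we have $\mathbb E[J\mathbf 1_{\mathcal A}]\lesssim\mathbb P[\mathcal A]$.*

(b) *For $\beta\in\mathbb R$ and $1/q\le\tau\le1$,*
$$\mathbb E\Big[\mathbf 1[B\le L]\sum_ym_y\mathbf 1[\nabla_yB>\tau]\Big]\le\mathbb E\Big[\mathbf 1[B\le L]\sum_{y\in\omega}\mathbf 1[\partial_yB>\tau]\Big]\lesssim\frac{\mathbb P[|B-\beta|>\tau/2]}{\tau}.$$

*Proof.* By resampling, with probability at least $1-\Delta e^{-L}$ we have $b_x\le L$ whenever $c_xA_x>0$. This property survives the insertion of particles, and it implies
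$$\sum_ym_y\nabla_yB=\sum_xc_xA_xb_x\le LB.\tag{2.2}$$
Thus the relative drops $s_y=\nabla_yB/B$, with $0/0=0$, satisfy $\sum_ym_ys_y\le L$.

(a) It suffices to show that $\mathbb EJ^j=O_j(L^{2j})$ for each fixed $j$, since then $J\lesssim1$ outside a negligible event. Suppose $B(\omega)\le L$. Delete $j$ distinct particles and reinsert them one at a time, in the following order.

While $B>2L$, the remaining particles together will at least halve $B$. So one of them has relative drop at least $1/(2j)$, and we insert it. Once $B\le2L$, any remaining particle $y$ has relative drop at least $\partial_yB(\omega)/(2L)$, because $\nabla_yB$ decreases as particles are added.

Hence the product of the $j$ numbers $\min\{1,\partial_yB(\omega)\}$ is at most $(2jL)^j$ times the product of the successive relative drops. Sum over ordered $j$-tuples, apply (2.1) $j$ times, and use $\sum_ym_ys_y\le L$ at each step. This gives $\mathbb E(J-j)_+^j\le j!(2jL^2)^j+o(1)$.

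(b) The first inequality follows from (2.1). For the second, part (a) handles the configurations with $|B(\omega)-\beta|>\tau/2$. In any other configuration, each counted particle satisfies $B(\omega-y)>\beta+\tau/2$ and $s_y(\omega-y)\ge\tau/(2L)$. By (2.1), these particles contribute at most $(2L/\tau)\,\mathbb E\big[\mathbf 1[B>\beta+\tau/2]\sum_ym_ys_y\big]$, which suffices. ∎

## 3. Proof of Theorem 1.2 for $q\le C\Delta$

### 3.1. Assumptions and notation

Here $\delta=\rho^2/q$. Write $c(H)=c(H,q)$, and suppose that $G$ is a counterexample with the fewest vertices. Put $\rho_x=\deg_G(x)/q$ and $\ell_x=qe^{-\rho_x}\ge\ell$. By minimality, every vertex $v$ satisfies
$$c(G)<(1-\delta)\,q\,(1-1/q)^{\deg v}\,c(G-v)\le\ell_v\,c(G-v).\tag{3.1}$$
Let
$$k=\lceil4/\varepsilon\rceil,\qquad\sigma=q^{-\varepsilon/(40k)},\qquad k'=\lceil40k/\varepsilon\rceil,$$
so that $1/\ell\le\sigma^{20k}$ and $\sigma^{k'}\le1/q$. All colorings are proper. The *list* $\mathcal L_x$ is the set of colors missing from the neighborhood of $x$.

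### 3.2. Lists are large

**Lemma 3.1.** *Let $H$ be an induced subgraph of $G$ and let $x\in V(H)$. Then $c(H)\ge\frac12\ell_xc(H-x)>0$. In a uniformly random coloring of either $H-x$ or $H$, we have $|\mathcal L_x|\ge(1-\ell^{-1/4})\ell_x$ outside a negligible event.*

*Proof.* Use induction on $|V(H)|$, and color $H-x$ uniformly at random. Call a neighbor of $x$ *short* if its list has size at most $\sqrt\ell$. For $T\subseteq N_H(x)$, the probability that all of $T$ is short is at most
$$\ell^{|T|/2}\,\frac{c(H-x-T)}{c(H-x)}\le(2/\sqrt\ell)^{|T|}.$$
Let $s=\lceil12\Delta/\sqrt\ell\rceil=\Omega(\sqrt q)$. The probability of at least $s$ short neighbors is at most $\binom\Delta s(2/\sqrt\ell)^s\le2^{-s}$.

Condition on the coloring outside $N(x)$ and on the colors of the short neighbors, assuming there are fewer than $s$ of them. The other neighbors $y$ choose independently and uniformly from their lists. Take $q'=q-s$ colors not used by the short neighbors. By AM–GM, the expected number of these in $\mathcal L_x$ is at least
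$$q'\prod_y(1-1/|\mathcal L_y|)^{|\mathcal L_y|/q'}\ge\big(1-O^*(\ell^{-1/2})\big)\ell_x.$$
The indicators of unused colors are negatively associated, so the Chernoff bound applies [DR]. It gives the claimed list size with failure probability $\exp(-\Omega(\sqrt\ell))$.

Finally, $c(H)/c(H-x)=\mathbb E|\mathcal L_x|\ge\ell_x/2$. Passing to a random coloring of $H$ multiplies probabilities by $|\mathcal L_x|/\mathbb E|\mathcal L_x|$, which is at most $2$ on the failure event. ∎

### 3.3. A color class as a hard-core model

Fix $v\in V(G)$ and put $S=N(v)$. Let $f$ be a uniformly random coloring of $G-v$. Write $n_x=|\mathcal L_x\setminus\{1\}|$, and call $x$ *flexible* if $n_x\ge(1-\ell^{-1/5})\ell_x$. Let $I$ be the set of flexible vertices of color $1$. Recolor each $x\in I$ independently and uniformly from $\mathcal L_x\setminus\{1\}$, obtaining a coloring $g$.

Put $\lambda_x=1/n_x(g)$ if, under $g$, the vertex $x$ is flexible and has no neighbor of color $1$. Otherwise put $\lambda_x=0$. Thus
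$$\lambda_x\le(1+2\ell^{-1/5})/\ell_x\le2/\ell.\tag{3.2}$$

**Lemma 3.2.** *Given $g$, the set $I$ follows the hard-core model with fugacities $\lambda_x$.*

*Proof.* The recoloring changes no color adjacent to $f^{-1}(1)$, so $\lambda_x=1/n_x(f)$ for $x\in I$. Conversely, take a possible value of $g$ and an independent set $I$ on which $\lambda$ is positive. Giving color $1$ to $I$ yields the unique $f$ that can produce $(g,I)$. The probability of this pair is $c(G-v)^{-1}\prod_{x\in I}\lambda_x$. ∎

Denote this law by $\mathbb P_0$. By Lemma 3.1 and symmetry of the colors, $\mathbb P_0[x\in I]$ is at most $1/q$ and differs from $1/q$ negligibly. For $0\le t\le1$, obtain $\mathbb P_t$ by reweighting $\mathbb P_0$ by $(1-t)^{|I\cap S|}$. Given $g$, this multiplies the fugacities on $S$ by $1-t$.

Let $\mathcal F$ be the $\sigma$-algebra generated by $g$ and $I\setminus S$. Under $\mathbb P_0$ and given $\mathcal F$, the vertices $u\in S$ belong to $I$ independently, with probabilities
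$$a_u=\frac{\lambda_u}{1+\lambda_u}\mathbf 1[N(u)\cap I=\varnothing].$$
Define
$$B=\sum_{u\in S}a_u,\qquad\xi=B-\rho_v,\qquad h(t)=t\rho_v+\sum_{u\in S}\log(1-ta_u),$$
$$\varphi_v(t)=t\rho_v+\log\mathbb E_0(1-t)^{|I\cap S|}=\log\mathbb E_0e^{h(t)}.$$
Then $\varphi_v(0)=0$, and $\varphi_v'(0)$ is nonnegative and negligible. Also,
$$\varphi_v(1)=\log\frac{c(G)}{\ell_v\,c(G-v)}+O^*(0).\tag{3.3}$$
Our aim is to bound
$$\kappa=\max\Big\{\frac1q,\ \max_{v\in V(G)}\max_{0\le t\le1}\big(-\varphi_v''(t)\big)\Big\}.$$

**Lemma 3.3.** *We have $\kappa\lesssim1/\ell$, and $|\varphi_v(t)|\le\kappa$ for all $v$ and $t$.*

*Proof.* We have $-\varphi_v''(t)\le-\mathbb E_th''(t)\le3\mathbb E_tB/\ell$. For $t>0$, put $\tilde B=-t^{-1}\sum_u\log(1-ta_u)\in[B,2B]$. On $\mathcal F$, the density of $\mathbb P_t$ is a decreasing function of $\tilde B$, so $\mathbb E_tB\le\mathbb E_t\tilde B\le\mathbb E_0\tilde B\le2\rho$. This proves the first assertion.

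The function $\varphi_v(t)+\kappa t^2/2$ is convex, vanishes at $0$, and has nonnegative derivative there. It is therefore nondecreasing. Its value at $1$ is at most $\kappa$ by (3.1) and (3.3). ∎

### 3.4. Concentration from minimality

**Lemma 3.4.** *For $\sigma^4\le\tau\le1$,*
$$\mathbb E_0\big[(1+|\xi|+e^{-\xi})\mathbf 1[|\xi|>\tau]\big]\lesssim\tau^{-2k}\kappa.$$

*Proof.* Put $M=e^{\varphi_v}-1$ and $P(t)=t^{2k-2}(1-t)^{2k-1}$. Integrate by parts $2k$ times. The boundary terms involve only $M(0)$, $M'(0)$, and $M(1)$, so Lemma 3.3 gives
$$\mathbb E_0\int_0^1(e^h)^{(2k)}P\,dt=\int_0^1M^{(2k)}P\,dt=O(\kappa).\tag{3.4}$$
Let $\nu=\sqrt{(1+B)/\ell}$. Then $h'=-\xi+O(\nu^2)$, and $h^{(i)}=O(B/\ell^{i-1})=O(\nu^i)$ for $2\le i\le2k$. Expanding the derivative and applying Young's inequality gives
$$(e^h)^{(2k)}\ge e^h\big(\tfrac12(h')^{2k}-O(\nu^{2k})\big).$$

If $|\xi|\le\tau$, this is at least $-O^*(\ell^{-k})\ge-1/q$.

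If $|\xi|>\tau$, then $\nu^2=o(\min\{|\xi|,\xi^2\})$, so it is $\Omega(e^h\xi^{2k})$. Moreover, $h(t)\ge-2t\xi$ when $\xi>\tau$, and $h(t)=-t\xi+o(1)$ when $\xi<0$. Consequently, $\int_0^1e^h\xi^{2k}P\,dt$ is

- $\Omega(\tau^{2k})$ if $\tau<|\xi|\le2$;
- $\Omega(\xi)$ if $\xi>2$, from the range $t\le1/\xi$;
- $\Omega(e^{-\xi})$ if $\xi<-2$, from the range $t\ge1-1/|\xi|$.

Insert these bounds in (3.4) and use $\kappa\ge1/q$. ∎

On $\mathcal F$, the density of $\mathbb P_t$ relative to $\mathbb P_0$ is $e^{h(t)-\varphi_v(t)}\le2e^{-t\xi}$, and it is $\Theta(1)$ when $|\xi|\le1$. In particular,
$$\mathbb E_t\big[(1+B)\mathbf 1[|\xi|>\tau]\big]\lesssim\tau^{-2k}\kappa\qquad(\sigma^4\le\tau\le1).\tag{3.5}$$

Lemma 3.4 holds at every vertex, each with its own measure. We now transfer these estimates to the measure attached to $v$. For $u\ne v$ and $T\subseteq V(G-v)$, define
$$\hat b_u(T)=\sum_{y\in N(u)\cap T}\log(1+\lambda_y)\,\mathbf 1[N(y)\cap I\subseteq\{u\}],\qquad\hat b_u=\hat b_u(V(G-v)).$$
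These depend only on $g$ and $I\setminus N[u]$. Given that information, the $\mathbb P_0$-probability that $u\in I$ is
$$\pi_u=\frac{\lambda_ue^{-\hat b_u}}{1+\lambda_ue^{-\hat b_u}}\le\frac{1+2\ell^{-1/5}}q\,e^{\rho_u-\hat b_u}.\tag{3.6}$$

**Lemma 3.5.** *For $u\ne v$ and $\sigma^3\le\tau\le1$,*
$$\mathbb E_0\big[(1+q\pi_u)\mathbf 1[|\hat b_u-\rho_u|>\tau]\big]\lesssim\tau^{-2k}\kappa.$$

*Proof.* For a uniformly random coloring of $G-u$ and a color $\alpha$, put
$$\xi_\alpha=\sum_{y\sim u}\frac{\mathbf 1[\alpha\in\mathcal L_y]}{|\mathcal L_y|}-\rho_u.$$
Outside a negligible event, $\xi_1$ is the variable $\xi$ attached to $u$. By symmetry, every $\xi_\alpha$ satisfies Lemma 3.4.

Let $\mathcal A=\{|\xi_1|>\tau/2\}$. Given the lists on $N(u)$, color $\alpha$ is available at $u$ with probability at most $e^{-\rho_u-\xi_\alpha}$. Since $c(G)\ge\ell_uc(G-u)/2$, the proportion of colorings of $G$ that give $u$ color $\alpha$ and restrict to a coloring in $\mathcal A$ is at most
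$$\frac2q\mathbb E[e^{-\xi_\alpha}\mathbf 1_{\mathcal A}]\le\frac2q\Big(e\,\mathbb P[\mathcal A]+\mathbb E\big[e^{-\xi_\alpha}\mathbf 1[|\xi_\alpha|>1]\big]\Big)\lesssim\frac{\tau^{-2k}\kappa}q.\tag{3.7}$$

Return to the coloring $f$ of $G-v$. We may assume that the list bound of Lemma 3.1 holds at $v$ and within distance two of $u$. There are then at least $\ell_v/2$ extensions of $f$ giving $v$ a color other than $1$. Take any of them and delete $u$.

For $y\in N(u)\setminus\{v\}$, the resulting list contains $1$ exactly when $N(y)\cap I\subseteq\{u\}$. In that case its size is $1/\lambda_y+O(1)$. Hence
$$\xi_1+\rho_u=\hat b_u+O\big((1+\hat b_u)/\ell\big),$$
so $|\hat b_u-\rho_u|>\tau$ implies $\mathcal A$. By (3.1), the corresponding $\mathbb P_0$-probabilities are at most twice the proportions in (3.7), up to negligible errors. Summing over $\alpha$ handles the term $1$, and taking $\alpha=1$ handles the term $q\pi_u$. ∎

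### 3.5. Removing vertices of large codegree

Let
$$\mathcal T=\{y\ne v:|N(y)\cap S|\ge\sigma q\},\qquad R=N(S)\setminus(\mathcal T\cup\{v\}).$$
For $y\notin N[v]$, define the $\mathcal F$-measurable quantities
$$d_y=\sum_{u\in N(y)\cap S}a_u,\qquad m_y^\circ=\log(1+\lambda_y)\mathbf 1[N(y)\cap I\subseteq S],$$
and put $\Gamma_\tau=\sum_ym_y^\circ\mathbf 1[d_y>\tau]$. Given $g$, realize $I$ as the support of a hard-core process. Then $\nabla_yB=d_y$, and under $\mathbb P_1$ we have $m_y=m_y^\circ$. Lemma 2.1(b) and (3.5) give
$$\mathbb E_t\big[\Gamma_\tau\mathbf 1[|\xi|\le1]\big]\lesssim\tau^{-2k-1}\kappa\qquad(\sigma^3\le\tau\le1)\tag{3.8}$$
for $t=1$. Since the densities are comparable when $|\xi|\le1$, it holds for all $t$.

**Lemma 3.6.** $|\mathcal T|\le\sigma q/3$.

*Proof.* Work under $\mathbb P_0$, where $\mathbb Em_y=(1+O(1/\ell))/q$ for all $y$. Put $Q=\mathbb E\sum_{y\in\mathcal T}m_yd_y$. Separate the terms with $d_y\le\sigma^2$. For the others, use (3.8) when $|\xi|\le1$, and (2.2) and (3.5) when $|\xi|>1$. As $\kappa\lesssim\sigma^{20k}$, we obtain
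$$Q\le2\sigma^2|\mathcal T|/q+O^*(\sigma^3).$$

For $u\in S$, let $\mathcal G_u$ be the event that $|\hat b_u-\rho_u|\le\sigma^3$ and $q\pi_u\ge1/2$. The mean of $q\pi_u$ is $1-O^*(0)$. By Lemma 3.5, the event $|\hat b_u-\rho_u|>\sigma^3$ contributes at most $\sigma^3$ to this mean. Off that event, $q\pi_u\le1+O(\sigma^3)$ by (3.6). Hence $\mathbb P[\mathcal G_u]=1-O(\sigma^3)$. Also,
$$\mathbb E\hat b_u=\sum_{y\in N(u)\setminus\{v\}}\mathbb Em_y+\mathbb E[\pi_u\hat b_u]\le\rho_u+O^*(1/\ell).$$
It follows that $\mathbb E[\hat b_u\mathbf 1_{\mathcal G_u^c}]\lesssim\sigma^3$. Conditioning on $g$ and $I\setminus N[u]$ now gives
$$Q=\sum_{u\in S}\mathbb E\frac{\pi_u\hat b_u(\mathcal T)}{1+\lambda_u}\ge\frac1{4q}\sum_{u\in S}\Big(\frac{|N(u)\cap\mathcal T|}{2q}-O^*(\sigma^3)\Big)\ge\frac{\sigma|\mathcal T|}{8q}-O^*(\sigma^3).$$
Comparing the two bounds yields $|\mathcal T|/q\lesssim\sigma^2$. ∎

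**Lemma 3.7.** *For $\sigma\le\tau\le1$ and $0\le t\le1$,*
$$\sum_{u\in S}\mathbb E_t\big[(1/q+a_u)\mathbf 1[|\hat b_u(R)-\rho_u|>\tau]\big]\lesssim\tau^{-k'}\kappa.$$

*Proof.* First let $t=0$, and put $N=|I\cap\mathcal T|$. By Lemma 3.5, the probability that some $y\in I\cap\mathcal T$ has $\hat b_y<\rho_y-1$ is $O^*(\kappa)$. If $\hat b_y\ge\rho_y-1$, then $\pi_y\le3/q$. Conditioning outside $N[y]$ and summing over $y\in\mathcal T$, we get
$$\mathbb P_0[N\ge j]\le O^*(\kappa)+\sigma\,\mathbb P_0[N\ge j-1]\qquad(j\ge1).$$
Thus $\mathbb P_0[N\ge k']\lesssim\kappa+\sigma^{k'}\le2\kappa$.

Suppose $\hat b_u(\mathcal T)>\tau/2$. Its summands are at most $2/\ell$, so they can be split into $k'$ groups, each with sum $\Omega(\tau)$. Given $g$ and $I\setminus N[u]$, every group meets $I$ with probability $\Omega(\tau^{k'})$. Therefore $\mathbb P_0[\hat b_u(\mathcal T)>\tau/2]\lesssim\tau^{-k'}\kappa$.

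The conditional mean of $a_u$ is $\pi_u$, and $q\pi_u\le3$ when $|\hat b_u-\rho_u|\le\tau/2$. Since $\hat b_u(R)=\hat b_u-\hat b_u(\mathcal T)$, the case $t=0$ follows from Lemma 3.5.

For general $t$, consider the event $\{|\xi|\le1,\ \Gamma_{\theta\tau}\le\theta\tau\}\in\mathcal F$. By (3.5), (3.8), and Markov's inequality, its complement contributes $O^*(\tau^{-2k-2}\kappa)$ to the sum. On the event itself, the density on $\mathcal F$ is bounded, so it suffices to prove
$$\mathbb P_t\big[|\hat b_u(R)-\rho_u|>\tau\mid\mathcal F\big]\le3\,\mathbb P_0\big[|\hat b_u(R)-\rho_u|>\tau/2\mid\mathcal F\big].$$
Given $\mathcal F$, increasing $t$ stochastically decreases $I\cap S$ and hence increases $\hat b_u(R)$. This handles the lower tail.

The upper tail is empty unless $b^\circ:=\sum_{y\in N(u)\cap R}m_y^\circ$ exceeds $\rho_u+\tau$. In that case,
$$\mathbb E_0[b^\circ-\hat b_u(R)\mid\mathcal F]\le\sum_{y\in N(u)\cap R}m_y^\circ\min\{1,d_y\}\le\theta\tau(1+b^\circ)\le\tfrac12(b^\circ-\rho_u-\tau/2).$$
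Markov's inequality gives $\mathbb P_0[\hat b_u(R)>\rho_u+\tau/2\mid\mathcal F]\ge1/2$, as needed. ∎

### 3.6. A lower bound on the variance

Put $r=\sigma^{1/(3k'+4)}$, a fixed negative power of $q$.

**Lemma 3.8.** *For all $v$ and $t$,*
$$-\varphi_v''(t)\le(1+o(1))\frac{\rho_v(1+\rho)}q+O^*(r\kappa).$$

*Proof.* Work under $\mathbb P_t$, with $I$ realized as the support of a hard-core process given $g$. Reveal $g$, all particles outside $R$, and each particle in $R$ independently with probability $\theta$. Given this *environment*, the remaining particles form a hard-core process $\omega$. Its activity at $x\in R$ is $\mu_x=(1-\theta)\log(1+\lambda_x)$ if no revealed particle is adjacent to $x$. All other activities vanish.

From now on, $X_x,A_x,m_x,b_x$ refer to $\omega$. We apply §2 conditionally on the environment and then average.

For $u\in S$, put $z_u=\lambda_u$ if $N[u]$ contains no revealed particle, and $z_u=0$ otherwise. Let
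$$Y=\sum_{u\in S}z_uA_u=\sum_{u\in S}\lambda_u\mathbf 1[N[u]\cap I=\varnothing],\qquad\bar Y=Y-\mathbb EY.$$
Differentiating the hard-core weights twice, and using that $S$ is independent, gives
$$\varphi_v''(t)=\sum_{u\ne w}\mathbb E[z_uz_wA_uA_w]-(\mathbb EY)^2=\operatorname{Var}Y-\sum_{u\in S}\mathbb E[z_u^2A_u].\tag{3.9}$$
Define
$$\beta_u=(1-\theta)\rho_u,\qquad p_u=z_ue^{-\beta_u},\qquad K_y=\sum_{u\in N(y)\cap S}p_u.$$
These depend only on the environment. By (3.2), $p_u\le(1+o(1))/q$, so $K_y\le2\sigma$ for $y\in R$.

*Preliminary estimates.* Call $\omega$ *tame* if $b_x,X_x\le L$ for all $x\in R$ with $\mu_x>0$ and all $x\in S$ with $z_x>0$. Such an $x$ has no revealed particle in $N(x)\cap R$. Resample that set before the revealing. If its total intensity exceeds $\log^4q$, the chance that nothing is revealed there is at most $e^{-\log^2q}$. Otherwise, the chance of more than $L$ particles is negligible. So $\omega$ is tame outside a negligible event.

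Set
$$\eta(s)=\mathbb P[|\bar Y|>s]+\sum_{u\in S}\mathbb E\big[(p_u+z_uA_u)\mathbf 1[|b_u-\beta_u|>s]\big].$$
We claim that
$$\eta(s)\lesssim s^{-k'}\kappa\qquad(\sigma\le s\le1).\tag{3.10}$$
For the sum, use Lemma 3.7 and the identity $b_u=(1-\theta)\hat b_u(R)$, valid when $z_u>0$. For the first term, note that $|Y-B|\le2(B+|I\cap S|)/\ell$. Then (3.5) gives $|\mathbb EY-\rho_v|\le2\sigma^3$. If $|\xi|\le s/2$, then $|I\cap S|\le L$ outside a negligible event, and so $|\bar Y|\le s$. Another application of (3.5) proves (3.10).

Now fix $\tau=r^3$. By the choice of $r$,
$$r\eta(\theta)+\sigma\tau^{-1}\eta(\tau/2)\lesssim r\kappa.\tag{3.11}$$
Apply Lemma 2.1(b) to $b_u$, both for $\omega$ and for $\omega$ conditioned on $A_u=1$. The latter is again a hard-core process. This gives
$$\sigma\sum_{u\in S}\mathbb E\Big[(p_u+z_uA_u)\Big(\sum_{y\in\omega}\mathbf 1[\partial_yb_u>\tau]+\sum_ym_y\mathbf 1[\nabla_yb_u>\tau]\Big)\Big]\lesssim r\kappa.\tag{3.12}$$
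Finally, let
$$W=\mathbb E\sum_ym_yK_y^2,\qquad W'=\mathbb E\sum_y\sum_{x\sim y}m_xm_yK_xK_y.$$
Tameness and $2K_xK_y\le K_x^2+K_y^2$ give $W'\lesssim W$.

*The decomposition.* Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\theta,\theta]$, vanishes outside $[-2\theta,2\theta]$, and has $|\chi'|,|\chi''|\lesssim1$. Define
$$\chi_u=\chi(b_u-\beta_u),\qquad\zeta_u=\chi_uz_ue^{-b_u}\le2p_u,\qquad T_u=\zeta_u(1+b_u-X_u),$$
$$\bar T=\sum_{u\in S}T_u-\mathbb EY,\qquad D=\sum_{u\in S}(\chi_uz_uA_u-T_u).$$
Under resampling of $N(u)$, the variable $T_u$ is the best affine approximation to $\chi_uz_uA_u$ in terms of $X_u$.

Let $\psi(s)=\max\{-r,\min\{s,r\}\}$. For real $a,b$, write $a'=a-\psi(a)$ and $b'=b-\psi(b)$. Then
$$a^2-(a-b)\big(\psi(a)+\psi(b)\big)-\psi(b)^2=a'^2+a'\big(\psi(a)-\psi(b)\big)+b'\big(\psi(a)+\psi(b)\big),$$
and each term on the right is nonnegative. Take $a=\bar Y$ and $b=\bar T$. Since $\bar Y-\bar T=D+\sum_u(1-\chi_u)z_uA_u$, we obtain
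$$\operatorname{Var}Y\ge\mathbb E\psi(\bar T)^2+\mathbb E[D\psi(\bar Y)]+\mathbb E[D\psi(\bar T)]-2r\eta(\theta).\tag{3.13}$$

For $w\in S$, let $P_w$ be the multiset of particles of $\omega$ in $N(w)$, and let $\omega^w=\omega-P_w$. For a function $F$ of $\omega$ and the environment, put
$$\Lambda_wF=F(\omega^w)-F(\omega)-\sum_{y\in P_w}\big(F(\omega-y)-F(\omega)\big).$$
Under resampling of $N(w)$, the mean of $A_wF$ is $e^{-b_w}F(\omega^w)$, and the mean of $b_wF$ equals that of $\sum_{y\in P_w}F(\omega-y)$. Therefore
$$\mathbb E[DF]=\sum_{w\in S}\mathbb E[\zeta_w\Lambda_wF].\tag{3.14}$$
When $\zeta_w\ne0$, the conditional probability that $\omega=\omega^w$ is $e^{-b_w}\ge1/q$. So in (3.14) we may assume that $\omega^w$ is tame as well.

**Claim 3.8.1.** $\displaystyle\mathbb E[D\psi(\bar Y)]\ge\sum_{w\in S}\mathbb E[z_w^2A_w]-(1+o(1))\frac{\rho_v(1+\rho)}q-O^*(r\kappa)$.

*Proof.* Each $u\in S$ is freed by at most one single deletion, so
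$$Y(\omega^w)-Y(\omega)\ge\sum_{y\in P_w}\partial_yY+z_w\mathbf 1[X_w\ge2].$$
Suppose that $|\bar Y|\le\tau$ and $\partial_yY\le\tau$ for all $y\in P_w$. As $(L+2)\tau\le r$, we get $\Lambda_w\psi(\bar Y)\ge z_w\mathbf 1[X_w\ge2]$. In all cases, monotonicity of $\psi$ gives
$$\Lambda_w\psi(\bar Y)\ge-\mathbf 1[Y\le L]\sum_{y\in P_w}\min\{1,\partial_yY\}.$$
We have $\sum_{w\in N(y)\cap S}\zeta_w\le4\sigma$ for $y\in R$, and $\sum_w\zeta_wz_w\le\sigma$. Thus replacing $\Lambda_w\psi(\bar Y)$ by $z_w\mathbf 1[X_w\ge2]$ in (3.14) increases the sum by at most
$$O^*\Big(\sigma\,\mathbb E\Big[(1+J)\mathbf 1[|\bar Y|>\tau]+\mathbf 1[Y\le L]\sum_{y\in\omega}\mathbf 1[\partial_yY>\tau]\Big]\Big),$$
where $J$ is defined from $Y$ as in Lemma 2.1. By that lemma and (3.11), this is $O^*(r\kappa)$. Finally,
$$\mathbb E\big[\zeta_wz_w\mathbf 1[X_w\ge2]\big]=\mathbb E[\chi_wz_w^2A_w]-\mathbb E[\chi_wz_w^2e^{-2b_w}(1+b_w)].$$
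The last expectation is at most $(1+o(1))(1+\rho)/q^2$. Removing $\chi_w$ from the preceding one costs at most $2\eta(\theta)/\ell$ in total. ∎

**Claim 3.8.2.** $|\mathbb E[D\psi(\bar T)]|\lesssim\tau W+\sigma r^{-2}\,\mathbb E\psi(\bar T)^2+r\kappa$.

*Proof.* As a function of $(b_u,X_u)\in[0,L]^2$, the variable $T_u$ is affine in $X_u$, and its derivatives of order at most two are $O^*(p_u)$. Hence deleting any part of $P_w$ changes $\bar T$ by
$$O^*\Big(\sum_{y\in P_w}\Big(K_y+\sum_{x\sim y}K_xm_x(\omega^w)\Big)\Big)=O^*(\sigma).$$
The event $|\bar T|>r/2$ has probability at most $4r^{-2}\mathbb E\psi(\bar T)^2$, so its contribution to (3.14) is within the claimed bound. On its complement, $\Lambda_w\psi(\bar T)=\sum_u\Lambda_wT_u$.

Observe that
$$\Lambda_wb_u=\sum_{x\sim u}m_x(\omega^w)\mathbf 1[|P_w\cap N(x)|\ge2]\ge0,\qquad\Lambda_wX_u=0.$$
If $\partial_yb_u\le\tau$ for all $y\in P_w$, apply Taylor's formula to each term of $\Lambda_wT_u$. The linear terms cancel up to $O^*(p_u\Lambda_wb_u)$. Every quadratic term contains an increment of $b_u$, because $T_u$ is affine in $X_u$. In the remaining case, use $|\Lambda_wT_u|\lesssim p_u$. Together these give
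$$|\Lambda_wT_u|\lesssim p_u\Big(\tau\sum_{y\in P_w}\big(\partial_yb_u+\mathbf 1[y\sim u]\big)+\sum_{y\in P_w}\mathbf 1[\partial_yb_u>\tau]+\Lambda_wb_u\Big).$$
Multiply by $\zeta_w$, sum over $u,w\in S$, and take expectations. By (2.1), the first term contributes at most $2\tau(W'+W)$. By (3.12), the second contributes $O^*(r\kappa)$. After resampling $N(w)$, the third contributes
$$\sum_w\mathbb E\Big[\zeta_w\sum_xK_xm_x(\omega^w)\big(1-e^{-d_{xw}}(1+d_{xw})\big)\Big],\qquad d_{xw}=\nabla_xb_w.$$

If $d_{xw}\le\tau$, the last factor is at most $\tau d_{xw}e^{-d_{xw}}$. The conditional mean of $m_x$ is $m_x(\omega^w)e^{-d_{xw}}$, and $\sum_wp_wd_{xw}=\sum_{y\sim x}m_yK_y$. So these terms total at most $2\tau W'$.

The terms with $d_{xw}>\tau$ total at most $2\sigma\sum_w\mathbb E\big[z_wA_w\sum_xm_x\mathbf 1[\nabla_xb_w>\tau]\big]$, which is $O^*(r\kappa)$ by (3.12). ∎

The first term of (3.13) will absorb the error $\tau W$. To show this, we combine (2.1) with Cauchy–Schwarz, a known way of bounding variances of Gibbs processes from below (cf. [DF]).

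**Claim 3.8.3.** $W\lesssim r^{-2}\,\mathbb E\psi(\bar T)^2+r\kappa$.

*Proof.* Let $Z=\sum_{y\in\omega}K_y-\sum_ym_yK_y$. By (2.1),
$$\mathbb E[ZF]=\mathbb E\sum_ym_yK_y\big(F(\omega+y)-F(\omega)\big).$$
Taking $F=Z$ gives $\mathbb EZ^2=W+W'\lesssim W$. Now take $F=\bar T$, and consider each pair $(y,u)$.

If $y\sim u$, then $T_u(\omega+y)-T_u(\omega)=-\zeta_u$. We have $\zeta_u\ge p_u/2$ unless $|b_u-\beta_u|>\tau$. So these pairs contribute at most $-W/2+O^*(\sigma\eta(\tau))$.

If $y\not\sim u$, put $d=\nabla_yb_u$, $s=b_u-\beta_u$, and $\gamma(s)=\chi(s)e^{-s}$. Resample $N(u)$. Conditionally on $m_y>0$, the variable $X_u$ is Poisson with mean $b_u-d$. The conditional mean of $T_u(\omega+y)-T_u(\omega)$ is therefore
$$p_u\big(\gamma(s-d)-(1+d)\gamma(s)\big).$$
This is always $O^*(p_ud)$, and it is $O(\tau p_ud)$ when $|s|,d\le\tau$. Thus:

- the terms with $|s|,d\le\tau$ contribute $O(\tau W')$;
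- those with $|s|>\tau$ contribute $O^*(\sigma\eta(\tau))$, since $\sum_ym_y\nabla_yb_u\le L^2$ by tameness;
- those with $d>\tau$ contribute $O^*(r\kappa)$, by (3.12).

Hence $W/2\le(\mathbb EZ^2\,\mathbb E\bar T^2)^{1/2}+O^*(\tau W+r\kappa)$, which gives $W\lesssim\mathbb E\bar T^2+r\kappa$. On tame configurations $|\bar T|\lesssim1$, so $\bar T^2\lesssim r^{-2}\psi(\bar T)^2$. ∎

Since $\sigma\le\tau=r^3$, the last two claims give $|\mathbb E[D\psi(\bar T)]|\le\mathbb E\psi(\bar T)^2+O^*(r\kappa)$. Together with Claim 3.8.1, (3.13), and (3.9), this proves Lemma 3.8. ∎

### 3.7. Completing the argument

Taking the maximum in Lemma 3.8 gives $\kappa\le O^*(1/q)+o(\kappa)$. Hence $\kappa\lesssim1/q$, and the error $O^*(r\kappa)$ is $o(1/q)$. Since $\rho_v\le\rho$ and $\rho\ge1/C$, Lemma 3.8 now gives
$$\varphi_v''(t)\ge-\frac{\rho_v}q-(1+o(1))\frac{\rho^2}q.$$
Integrate twice and use (3.3). As $(1-1/q)^{\deg v}\le\exp(-\rho_v-\rho_v/(2q))$, we obtain
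$$\frac{c(G)}{c(G-v)}\ge q\Big(1-\frac1q\Big)^{\deg v}\exp\Big(-\big(\tfrac12+o(1)\big)\frac{\rho^2}q\Big).$$
The last factor exceeds $1-\delta$, contradicting (3.1). This proves Theorem 1.2 for $q\le C\Delta$.

## 4. Many colors and sharpness examples

This section does not depend on §§2–3. It uses the classical logarithmic expansion of the chromatic polynomial (cf. [Big, Sok]). Let $N_j$ denote the number of $j$-cycles in $G$, and put
$$F=\log\frac{c(G,q)}{(1-1/q)^mq^n}.$$

**Lemma 4.1.** *There is an absolute constant $C\ge1$ with the following property. If $G$ is triangle-free with maximum degree at most $\Delta$ and $q\ge C\Delta$, then*
$$\Big|F-\frac{N_4}{q^3}\Big|\le\frac{C\Delta(N_4+n\Delta^2)}{q^4}.$$
*If in addition $N_4=0$, then $|F+N_5/q^4|\le Cn\Delta^4/q^5$.*

*Proof.* Order the edges. A *broken circuit* is a cycle minus its last edge. Whitney's theorem [Whi] states that $c(G,q)/q^n$ is the sum of $(-1/q)^{|E'|}$ over the edge sets $E'$ containing no broken circuit. Such a set is precisely a union of vertex-disjoint nontrivial trees, none containing a broken circuit.

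Regard $\log(c(G,q)/q^n)$ as a formal series in $1/q$. By the Mayer expansion, its coefficient of $q^{-i}$ is
$$(-1)^i\sum_{j\ge1}\frac1{j!}\sum_{T_1,\dots,T_j}u(T_1,\dots,T_j),$$
where the $T_a$ are such trees with $i$ edges in total. Penrose's inequality bounds the absolute value of the Ursell coefficient $u$ by the number of spanning trees of the intersection graph of the $T_a$. See [Sok] for both facts.

Let $\Phi(U)$ collect the terms with $\bigcup_aV(T_a)=U$. Then $\sum_{U'\subseteq U}\Phi(U')=\log(c(G[U],q)/q^{|U|})$. The right side is additive over blocks, so Möbius inversion shows that $\Phi(U)=0$ unless $G[U]$ is an edge or is $2$-connected. The edges contribute $m\log(1-1/q)$. Thus $F$ is the sum of $\Phi(U)$ over $2$-connected $G[U]$ with $|U|\ge3$.

Given a spanning tree of the intersection graph, glue copies of the $T_a$ at one common vertex for each of its edges. This produces a tree $T$ with $i$ edges and a homomorphism from $T$ onto the vertex set $U$. There are at most $8^i$ choices for the sequence of shapes. If their orders are $n_1,\dots,n_j$, Cayley's formula shows that the number of gluings is
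$$\Big(\prod_an_a\Big)\Big(\sum_an_a\Big)^{j-2}\le2^i(2i)^j\le j!\,(2e^2)^i.$$
So the coefficient of $q^{-i}$ in $F$ has absolute value at most $(16e^2)^i\max_Th(T)$. Here $h(T)$ counts the homomorphisms from $T$ to $G$ whose image induces a $2$-connected graph.

Fix a leaf $x$ of $T$, with neighbor $x'$. In any such homomorphism, the image of $x$ is adjacent to the image of some $x''$, where $x'$ and $x''$ have different images. As $G$ is triangle-free, the cycle in $T+xx''$ has length $s\ge4$. If $A$ is the adjacency matrix of $G$, then $T+xx''$ has at most $\Delta^{i+1-s}\operatorname{tr}A^s\le\Delta^{i-3}\operatorname{tr}A^4$ homomorphisms to $G$. Hence
$$h(T)\le i\Delta^{i-3}(8N_4+2n\Delta^2).$$
If $N_4=0$, the images of $x'$ and $x''$ determine that of $x$, so $h(T)\le in\Delta^{i-1}$.

The coefficient of $q^{-i}$ involves only sets with $|U|\le i+1$. If $G[U]$ is an $s$-cycle, then $\Phi(U)=\log(1+(-1)^s(q-1)^{1-s})$. So the series for $F$ begins with $N_4q^{-3}$, and with $-N_5q^{-4}$ when $N_4=0$. For large $C$, the bounds above show that the series converges and that its tail is as claimed. ∎

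*Proof of Theorem 1.2 for $q\ge C\Delta$.* Lemma 4.1 gives
$$F\ge\frac{N_4}{q^3}\Big(1-\frac{C\Delta}q\Big)-\frac{Cn\Delta^3}{q^4}\ge-\delta n.\qquad∎$$

*Proof of Theorem 1.3.* Let $D=\min\{\Delta,\lfloor c_1q\rfloor\}$ for a small absolute constant $c_1>0$. Choose a prime $p$ with $D/4\le p<D$. The polarity graph of the projective plane of order $p$ [ERS] has $n=p^2+p+1$ vertices, maximum degree $p+1$, and no $4$-cycle.

With loops at its $p+1$ absolute points, its adjacency matrix has one eigenvalue $p+1$, and all the others are $\pm\sqrt p$. So it has $(1+o(1))p^5$ closed $5$-walks. Those with a repeated vertex split into closed walks of lengths $1$ and $4$, or $2$ and $3$, and there are $o(p^5)$ of them. The graph therefore has $\Omega(p^5)$ five-cycles.

Label its vertices independently and uniformly by $\mathbb Z_5$, and keep only the edges whose labels differ by $\pm1$. The result is triangle-free, and each $5$-cycle survives with probability at least $5^{-5}$. We thus obtain a triangle-free graph with maximum degree at most $D$, with $N_4=0$, and with $N_5\ge c_2nD^3$ for an absolute $c_2>0$. If $c_1$ is small enough, Lemma 4.1 gives
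$$F\le-\frac{c_2nD^3}{q^4}+\frac{CnD^4}{q^5}\le-\frac{c_2nD^3}{2q^4},$$
which proves the theorem. ∎

## 5. Open problems

For $q=o(\Delta)$, our upper and lower bounds differ by a factor of order $(\Delta/q)^2$.

**Problem 5.1.** Is $\delta^*(\Delta,q)=\Theta(\Delta^2/q^3)$ for $(1+\varepsilon)\Delta/\log\Delta\le q\le\Delta$?

Theorem 1.1 also holds for DP-colorings [BBCK]. Our proof does not cover them, since it uses color classes and the symmetry between colors.

**Problem 5.2.** Does Theorem 1.2 hold for list colorings and DP-colorings?

Conjecture 5.1 of [BBCK] predicts that $\delta^*(\Delta,q)=o(1)$ already for $q\ge(1/2+\varepsilon)\Delta/\log\Delta$. Unlike $4e^{\Delta/q}/q$, the expression $\Delta^2/q^3$ stays small in that range. Our argument, however, needs $\ell\ge q^{\Omega(1)}$, and it leaves the conjecture open.
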